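\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\supp{\operatorname{supp}}
\def\dn{{\downarrow}}
\numberwithin{equation}{section}

\begin{document}
\title[Independence along infinite sumsets]{Independence along infinite sumsets, sequence entropy and the Furstenberg--Zimmer tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sequence entropy tuple, IT tuple, infinite sumset, distal system}

\begin{abstract}
We study which infinite patterns a single orbit of a countable abelian group displays on sumsets $B_1+\cdots+B_k$ of infinite sets. For an ergodic measure and a generic point, we prove that a tuple of points carries every such pattern, stably under the deletion of sets of small density, if and only if it lies in the support of the relative product over the $(k-1)$-th factor of the Furstenberg--Zimmer tower. For $k=2$ ergodicity is not needed, and we obtain a combinatorial characterization of sequence entropy tuples. The one-colour case is the Erd\H{o}s sumset theorem and its $k$-fold extension. As an application, every infinite matrix of signs occurs as $\lambda(b_i+c_j)$, where $\lambda$ is the Liouville function.
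\end{abstract}
\maketitle

\section{Introduction}

In what follows $G$ is a countably infinite abelian group, written additively. A \emph{topological dynamical system} (tds) $(X,G)$ is an action of $G$ by homeomorphisms of a compact metric space $X$, and $\mathcal M(X,G)$ is its set of invariant probability measures. We write $[n]=\{1,\dots,n\}$ and $N(a,U)=\{g\in G:ga\in U\}$.

Ku\v snirenko \cite{Ku} showed that sequence entropy detects the failure of discrete spectrum. Huang, Maass and Ye \cite{HMY} localized this through sequence entropy tuples for a measure. On the combinatorial side, Kerr and Li \cite{KL} introduced IT tuples, whose neighborhoods have infinite independence sets. Liu, Xu and Zhang \cite{LXZ} proved, for all countable groups, that every sequence entropy tuple for an invariant measure is an IT tuple. See \cite{GL,Liu} for later developments. Their inclusion can be strict, and it concerns only the first level of the Furstenberg--Zimmer tower.

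A second line of work concerns infinite configurations in dense sets. Moreira, Richter and Robertson \cite{MRR} proved Erd\H{o}s's conjecture that every set of positive density contains $B+C$ with $B$ and $C$ infinite. Kra, Moreira, Richter and Robertson \cite{KMRR} found $B_1+\cdots+B_k$ in every subset of $\N$ of positive upper Banach density; see also \cite{KMRR2}. An independence set gives all patterns, but each of them at a different point of $X$. A sumset theorem works along one orbit, but gives only the constant pattern. We ask when both are possible at once.

We call a tuple $(A_1,\dots,A_K)$ of subsets of $G$ \emph{$k$-universal} if for every map $\sigma:\N^k\to[K]$ there are sequences $(b_{i,n})_{n\in\N}$, $i\in[k]$, each consisting of distinct elements of $G$, such that
\begin{equation}\label{eq:univ}
b_{1,n_1}+\cdots+b_{k,n_k}\in A_{\sigma(n_1,\dots,n_k)}\quad\text{for all }(n_1,\dots,n_k)\in\N^k.
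\end{equation}
For example, $(A,G\setminus A)$ is $2$-universal if every countable bipartite graph is induced by the relation $b+c\in A$.

For $\mu\in\mathcal M(X,G)$, let $\D_0\subset\D_1\subset\cdots$ be the Furstenberg--Zimmer tower. Thus $\D_0$ is trivial, $\D_1$ is the Kronecker algebra, and $\D_{j+1}$ is the maximal compact extension of $\D_j$. With $\mu=\int\mu_{j,x}\,d\mu(x)$ the disintegration over $\D_j$, put
$$\lambda_{K,j}=\int_X\mu_{j,x}\times\cdots\times\mu_{j,x}\,d\mu(x)\quad\text{on }X^K.$$
Our first result is the following.

\begin{thm}\label{thm:A}
Let $(X,G)$ be a tds, $\mu\in\mathcal M(X,G)$ and $k,K\in\N$. Assume that $\mu$ is ergodic or that $k\le2$. Let $a\in X$ satisfy $\supp\mu\subset\overline{Ga}$. If $U_1,\dots,U_K$ are open sets with $\lambda_{K,k-1}(U_1\times\cdots\times U_K)>0$, then $(N(a,U_1),\dots,N(a,U_K))$ is $k$-universal.
\end{thm}

\begin{rem}\rm
For $K=1$ the hypothesis is just $\mu(U_1)>0$, and for $G=\Z$ we recover the sumset theorems of \cite{MRR,KMRR}. Our concern is $K\ge2$. If $k=2$ and $\sigma$ has every finite word as the beginning of some column, then $\{b_{1,n}\}$ is an infinite independence set. So, for abelian groups and whenever a point $a$ as above exists, Theorem \ref{thm:A} also strengthens the inclusion of \cite{LXZ}.
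\end{rem}

The level $k-1$ is exactly the right one. Let $a$ be generic for $\mu$ along a F{\o}lner sequence $\F$, and let $\overline d$ be the upper density along $\F$. We call $(x_1,\dots,x_K)\in X^K$ a \emph{$k$-sumset tuple} if for all neighborhoods $U_l$ of $x_l$ there is $\epsilon>0$ such that $(N(a,U_l)\setminus D)_{l\in[K]}$ is $k$-universal for every $D\subset G$ with $\overline d(D)<\epsilon$.

\begin{thm}\label{thm:B}
Let $a$ be generic for $\mu\in\mathcal M(X,G)$ along $\F$, and assume that $\mu$ is ergodic or that $k\le2$. Then the set of $k$-sumset tuples of length $K$ is $\supp\lambda_{K,k-1}$.
\end{thm}

By \cite{HMY} for $\Z$ and \cite[Section 2]{LXZ} in general, the $\mu$-sequence entropy $K$-tuples are the non-diagonal points of $\supp\lambda_{K,1}$. This gives the following.

\begin{cor}\label{cor:se}
For every invariant measure $\mu$ with a generic point, the $\mu$-sequence entropy tuples are exactly the non-diagonal $2$-sumset tuples.
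\end{cor}

The analogous description by mean sensitivity in \cite{LXZ} requires ergodicity, whereas this one does not.

We say that $\mu$ has \emph{height at most $h$} if $\D_h$ is the whole $\sigma$-algebra. Height at most $1$ means discrete spectrum. For $A\subset G$, let $X_A$ be the orbit closure of $1_A$ in the shift $\{0,1\}^G$.

\begin{cor}\label{cor:sets}
Let $A\subset G$ and $k\ge2$.
\begin{enumerate}
\item If $(A,G\setminus A)$ is not $k$-universal, then every ergodic measure on $X_A$ has height at most $k-1$. If $k=2$, then every invariant measure on $X_A$ has discrete spectrum.
\item Let $1_A$ be generic for $\mu$ along $\F$, where $\mu$ is ergodic or $k=2$. Then $\mu$ has height at most $k-1$ if and only if for each $\epsilon>0$ there is $D$ with $\overline d(D)<\epsilon$ such that $(A\setminus D,(G\setminus A)\setminus D)$ is not $k$-universal.
\end{enumerate}
\end{cor}

The regularity theorems of \cite{AFZ,CPT} derive Bohr structure from the omission of a \emph{finite} bipartite pattern. In part (1), one omitted \emph{infinite} pattern suffices for discrete spectrum, and the statement extends to any number of summands.

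\begin{rem}\rm
Every threshold occurs. Let $p$ be a real polynomial of degree $d$ with irrational leading coefficient. Then $p(n)$ mod $1$ is the last coordinate of an orbit of the usual skew product on $\mathbb T^d$, where $\D_j$ is generated by the first $j$ coordinates. Hence the sets $\{n:p(n)\in V_l\}$ form a $d$-universal tuple for any nonempty open arcs $V_l$. For short arcs around $0$ and $1/2$ they are not $(d+1)$-universal, because the $(d+1)$-fold differences of $p$ vanish.
\end{rem}

The non-ergodic case has an arithmetic consequence.

\begin{cor}\label{cor:liouville}
Let $\lambda$ be the Liouville function. For every $\sigma:\N^2\to\{-1,1\}$ there are sequences $(b_i)$ and $(c_j)$, each of distinct positive integers, with $\lambda(b_i+c_j)=\sigma(i,j)$ for all $i,j$.
\end{cor}

We choose the elements in \eqref{eq:univ} one at a time. At each stage all possible continuations must remain available, for every order in which the summands may arrive. We model the future summands by iterated invariant means, which have a Markov structure. A removal lemma then reduces the infinitely many positivity requirements to one. That lemma is a form of the infinitary removal lemmas of Tao \cite{Tao07} and Austin \cite{Au}, and we prove it by the density point argument of Elek and Szegedy \cite{ES}. The use of Host--Kra factors to exchange the order of summands is inspired by \cite{KMRR}, and the way we make these factors continuous comes from \cite{HK2}. We do not know whether Theorem \ref{thm:A} holds for non-ergodic measures when $k\ge3$.

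{\bf Structure of this paper:} Section \ref{sec:pre} collects the tools. Section \ref{sec:A} proves Theorem \ref{thm:A}, up to a positivity statement which is established in Section \ref{sec:pos}. Theorem \ref{thm:B} and the corollaries are proved in Section \ref{sec:B}. The appendix contains the proofs of two lemmas on conditional independence.

\section{Preliminaries}\label{sec:pre}

\subsection{Invariant means}
For an invariant mean $m$ on $\ell^\infty(G)$ we write $m_b\,\phi(b)$ for $m(\phi)$. Finite sets have mean zero. A point $a$ is \emph{$m$-generic} for $\mu$ if $m_b f(ba)=\int f\,d\mu$ for all $f\in C(X)$. If $\supp\mu\subset\overline{Ga}$, then such a mean $m$ exists. Indeed, $C(\overline{Ga})$ embeds equivariantly in $\ell^\infty(G)$, the means extending $\mu$ form a nonempty compact convex invariant set, and the Markov--Kakutani theorem applies.

\subsection{The Furstenberg--Zimmer tower}
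The algebra $\D_{j+1}$ is generated by $\D_j$ and the bounded measurable maps $f:X\to\mathbb C^d$, $d\in\N$, which satisfy
\begin{equation}\label{eq:eigen}
f(gx)=M_g(x)f(x)\quad\text{a.e., for all }g\in G,
\end{equation}
with $\D_j$-measurable unitary matrices $M_g$. We use it only when $\mu$ is ergodic or $j=0$. The next lemma is classical \cite{Fu,Zi}; see also \cite[Chapter 9]{Gl}.

\begin{lem}\label{lem:FZ}
Let $\mu$ be ergodic or $j=0$, and let $f\in L^\infty(\mu)$ be real. The following are equivalent:
\begin{enumerate}
\item $\E_\mu(f|\D_{j+1})=0$;
\item $m_b\|\E_\mu(h\cdot f\circ b\,|\D_j)\|_2=0$ for all $h\in L^\infty(\mu)$;
\item $m_b\|\E_\mu(f\cdot f\circ b\,|\D_j)\|_2=0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:ext}
Let $\pi:(X',\mu')\to(X,\mu)$ be a factor map and let $(\D'_j)$ be the tower of $\mu'$. If $\mu'$ is ergodic or $j\le1$, then $\E_{\mu'}(f\circ\pi|\D'_j)=\E_\mu(f|\D_j)\circ\pi$ for all $f\in L^\infty(\mu)$.
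\end{lem}
\begin{proof}
We induct on $j$. By \eqref{eq:eigen}, $\pi^{-1}\D_{j+1}\subset\D'_{j+1}$. If $\E_\mu(f|\D_{j+1})=0$, then $f$ satisfies Lemma \ref{lem:FZ}(3). By induction so does $f\circ\pi$, and hence $\E_{\mu'}(f\circ\pi|\D'_{j+1})=0$.
\end{proof}

\subsection{Host--Kra factors}
For ergodic $\mu$ and real $f\in L^\infty(\mu)$, put $\|f\|_{U^1}=|\int f\,d\mu|$ and $\|f\|_{U^{s+1}}^{2^{s+1}}=m_b\|f\cdot f\circ b\|_{U^s}^{2^s}$. For a tds $Y$ and a finite set $J$, let $Q^J(Y)$ be the closure of the set of points
$$\Big(\big(\textstyle\sum_{i\in I}g_i\big)y\Big)_{I\subset J},\qquad y\in Y,\ (g_i)\in G^J.$$

\begin{thm}\label{thm:HK}
Let $\mu$ be ergodic and $s\ge0$. There are a distal tds $Z_s$ and a measurable equivariant map $\pi_s:X\to Z_s$ such that:
\begin{enumerate}
\item $\E_\mu(f|\pi_s)=0$ if and only if $\|f\|_{U^{s+1}}=0$;
\item if $|J|=s+1$, then a point of $Q^J(Z_s)$ is determined by its coordinates $I\subsetneq J$.
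\end{enumerate}
\end{thm}

For $G=\Z$ see \cite{HK,HKM}. In general this is the structure theorem of Candela and Szegedy \cite[Section 5]{CS}, by which $Z_s$ is a compact $s$-step nilspace on which $G$ acts by translations. Such a system is a finite tower of compact abelian group extensions, and is therefore distal. Its dynamical cubes are nilspace cubes, which gives (2).

\subsection{Mean powers}
Auxiliary probability spaces need not be standard, and we work modulo null sets. An \emph{embedding} is a measure preserving homomorphism of measure algebras. Relatively independent products exist in this generality \cite[\S458]{Fr}. A \emph{random point} is an $X$-valued random variable, that is, a unital $*$-homomorphism $C(X)\to L^\infty$.

Fix an invariant mean $m$ and a probability space $\Omega$. The bounded families $(\phi_b)_{b\in G}$ in $L^\infty(\Omega)$ form a commutative $C^*$-algebra with the state $(\phi_b)\mapsto m_b\E\phi_b$. By the theorems of Gelfand and Riesz, this state is the expectation on a probability space $\Omega^*$, and the families are dense in $L^2(\Omega^*)$. Constant families embed $\Omega$ in $\Omega^*$. An embedding $\theta:\Omega\to\Omega'$ induces an embedding $\theta^*$ of $\Omega^*$ in $\Omega'^*$. In particular, a sub-$\sigma$-algebra $\B$ of $\Omega$ gives a sub-$\sigma$-algebra $\B^*$ of $\Omega^*$. Testing against $\B$-measurable families shows that
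\begin{equation}\label{eq:cond}
\E\big((\phi_b)_b\,|\,\B^*\big)=\big(\E(\phi_b|\B)\big)_b .
\end{equation}

A random point $x$ on $\Omega$ defines a random point $x^*$ on $\Omega^*$ by
\begin{equation}\label{eq:star}
f(x^*)=(f(bx))_{b\in G},\qquad f\in C(X).
\end{equation}
If $x$ has law $\mu\in\mathcal M(X,G)$, then so does $x^*$, and \eqref{eq:star} extends to bounded Borel $f$ by approximation in $L^1(\mu)$. If $a$ is $m$-generic for $\mu$, viewed as a constant random point, then $a^*$ has law $\mu$. Approximating $1_U$ from below by continuous functions gives
\begin{equation}\label{eq:open}
1_U(a^*)\le(1_U(ba))_{b\in G}\quad\text{for every open }U\subset X.
\end{equation}

\subsection{Networks}
Let $P$ be a finite poset. We write $\dn c=\{c':c'\le c\}$, and call $F\subset P$ a \emph{down-set} if $\dn c\subset F$ for all $c\in F$. Given $\sigma$-algebras $(\B_c)_{c\in P}$ increasing in $c$, put $\B_F=\bigvee_{c\in F}\B_c$ and $\B_{<c}=\bigvee_{c'<c}\B_{c'}$. We call $(\B_c)$ a \emph{network} if, for each $c$, the algebra $\B_c$ is independent of $\bigvee_{c'\not\ge c}\B_{c'}$ over $\B_{<c}$.

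This is the usual Markov property of a directed acyclic graph. It is enough to check it against the predecessors of $c$ in one linear extension of $P$. Taking relatively independent products along a linear extension gives the following.

\smallskip
\noindent\emph{Gluing principle.} Suppose that a network is given on each $\dn c$, and that these networks are compatible under restriction. Then they extend to a network on $P$, whose joint distribution is unique.
\smallskip

The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:power}
Let $(\B_c)_{c\in P}$ be a network on $\Omega$. Let $\mathcal L$ be a family of down-sets which contains $\emptyset$ and is closed under intersection. Order $P\sqcup\mathcal L$ by the order of $P$, by inclusion on $\mathcal L$, and by $c<F$ when $c\in F$. Then $(\B_c)_{c\in P}$ and $(\B_F^*)_{F\in\mathcal L}$ together form a network on $\Omega^*$.
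\end{lem}

\begin{lem}[Removal]\label{lem:removal}
Let $(\B_c)_{c\in P}$ be a network and $A_c\in\B_c$. Let $\theta_c$ be embeddings of the algebras $\B_c$ in one probability space, such that $\theta_c$ extends $\theta_{c'}$ whenever $c'\le c$. If $\bigcap_c\theta_c(A_c)$ has positive measure, then so does $\bigcap_cA_c$.
\end{lem}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In this section and the next, $\mu$ is ergodic or $k\le2$.

\subsection{The network of words}
Let $a$ be $m$-generic for $\mu$. A \emph{word} is a sequence of distinct letters from $[k]$, and $I(w)$ is the set of letters of $w$. We define posets $P_w$, networks on them with underlying spaces $\Omega_w$, and random points $x_w$.

For the empty word, $P_\emptyset=\emptyset$, the space $\Omega_\emptyset$ is a point, and $x_\emptyset=a$. For $i\notin I(w)$, put
$$P_{iw}=P_w\sqcup\{(i,F):F\text{ is a down-set of }P_w\},$$
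$$\Omega_{iw}=\Omega_w^*,\qquad \B_{(i,F)}=\B_F^*,\qquad x_{iw}=x_w^*.$$
We order $P_{iw}$ as in Lemma \ref{lem:power}, which shows that this is a network. Its largest element is $c(iw)=(i,P_w)$. For $w\ne\emptyset$ the point $x_w$ has law $\mu$. Informally, $x_{i_1\dots i_r}$ is $(b_{i_1}+\cdots+b_{i_r})a$, where $b_{i_1}$ is chosen first and $b_{i_r}$ last.

The set $\dn(i,F)$ and the network on it depend only on $(i,F)$. So the networks on the $P_w$ glue to a network on $P=\bigcup_wP_w$, in which all the $x_w$ are defined. Put $\C_w=\B_{<c(w)}$. The tower enters through the following lemma.

\begin{lem}\label{lem:top}
If $w$ has length $r\ge1$ and $f\in L^\infty(\mu)$, then
$$\E(f(x_w)|\C_w)=\E\big(\E_\mu(f|\D_{r-1})(x_w)\,\big|\,\C_w\big).$$
\end{lem}
\begin{proof}
Assume that $f$ is real and $\E_\mu(f|\D_{r-1})=0$. We must show that $\E(f(x_w)|\C_w)=0$. If $r=1$, then $\C_w$ is trivial and this is clear.

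Let $r\ge2$ and $w=iv$. Every proper down-set of $P_v$ omits $c(v)$, so $\C_w=\B_{c(v)}\vee\C_v^*$. Let $g\in L^\infty(\Omega_v)$, and let $\phi=(\phi_b)$ be a $\C_v$-measurable family bounded by $1$. Then
$$|\E(f(x_w)g\phi)|\le m_b\|\E(g\,f(bx_v)|\C_v)\|_2 .$$
On the right we may replace $g$ by its conditional expectation on $\C_v\vee\sigma(x_v)$. By linearity and approximation in $L^2$, we may then take $g=\psi\,h(x_v)$, where $\psi$ is $\C_v$-measurable, $|\psi|\le1$ and $h\in L^\infty(\mu)$. By induction the right side is at most $m_b\|\E_\mu(h\cdot f\circ b|\D_{r-2})\|_2$. This is zero by Lemma \ref{lem:FZ}.
\end{proof}

\subsection{Two propositions and the derivation of Theorem \ref{thm:A}}
Consider the following condition on $(a,m)$:
\begin{equation}\label{eq:pos}
\mu(S)>0\quad\Longrightarrow\quad\Pr(x_w\in S\text{ for all words }w\text{ of length }k)>0.
\end{equation}

\begin{prop}\label{prop:build}
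Let $a$ be $m$-generic for $\mu$ and assume \eqref{eq:pos}. Let $U_1,\dots,U_K$ be open sets with $\lambda_{K,k-1}(\prod_lU_l)>0$. Then $(N(a,U_l))_l$ is $k$-universal. The sequences in \eqref{eq:univ} can be taken in any given set of mean one.
\end{prop}

\begin{prop}\label{prop:pos}
Let $a$ be $m$-generic for $\mu$. Then \eqref{eq:pos} holds if $k\le2$. It also holds if $\mu$ is ergodic and the maps $\pi_0,\dots,\pi_{k-1}$ of Theorem \ref{thm:HK} are continuous and equivariant on all of $X$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $k\le2$, choose $m$ for which $a$ is $m$-generic and apply the two propositions.

Now let $\mu$ be ergodic. Put $Z=Z_0\times\cdots\times Z_{k-1}$, and let $\hat\mu$ be the image of $\mu$ in $X\times Z$ under $(\mathrm{id},\pi_0,\dots,\pi_{k-1})$. Since $\hat\mu$ is ergodic, there is $(x,z)$ with $x\in\supp\mu$ whose orbit closure contains $\supp\hat\mu$. Choose a net $(g_\alpha)$ with $g_\alpha a\to x$ which converges pointwise on $Z$ to a map $p$. As $Z$ is distal, $p$ is a bijection by Ellis's theorem. Put $\hat a=(a,p^{-1}z)$. Then $g_\alpha\hat a\to(x,z)$, so $\supp\hat\mu\subset\overline{G\hat a}$.

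The system $(X\times Z,\hat\mu)$ is isomorphic to $(X,\mu)$, and its maps $\pi_s$ are coordinate projections. The two propositions therefore apply to $\hat a$ and the sets $U_l\times Z$. Finally, $N(\hat a,U_l\times Z)=N(a,U_l)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:build}}
A \emph{covering} is a finite poset $Q$ with a map $\varphi:Q\to P$ which restricts to an isomorphism $\dn q\to\dn\varphi(q)$ for every $q\in Q$. By gluing, $Q$ carries a network whose restriction to $\dn q$ is a copy of the network on $\dn\varphi(q)$. We call $q$ a \emph{cell} if $\varphi(q)=c(w)$ for a nonempty word $w$. A cell has a type $I(q)=I(w)$ and a random point $x_q$, the copy of $x_w$.

A \emph{state} consists of finite, possibly empty, lists $b_{i,1},\dots,b_{i,n_i}$ in $G$, one for each $i\in[k]$. For $\emptyset\ne I\subset[k]$ put $R_I=\prod_{i\notin I}[n_i]$; the set $R_{[k]}$ has one element. A \emph{label of type $I$} is a map $\tau:R_I\to[K]$. It defines the open set
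$$U_I^\tau=\Big\{x\in X:\Big(\sum_{i\notin I}b_{i,r_i}\Big)x\in U_{\tau(r)}\text{ for all }r\in R_I\Big\}.$$
A \emph{labelling} of a covering assigns a label $\tau_q$ of type $I(q)$ to each cell $q$. The labelled covering is \emph{positive} if
$$\Pr\big(x_q\in U^{\tau_q}_{I(q)}\text{ for all cells }q\big)>0.$$
The state is \emph{free} if all labelled coverings are positive.

One labelled covering is enough to test freeness. Let $Q_0$ be the set of pairs $(c,\ell)$, where $c\in P$ and $\ell$ is a labelling of the cells of $P$ in $\dn c$. Order $Q_0$ by restriction, and give the cell $(c,\ell)$ the label $\ell(c)$. This labelled covering depends only on the numbers $n_i$.

\begin{cl}\label{cl:finite}
If $Q_0$ is positive, then the state is free.
\end{cl}
\begin{proof}
Let $Q$ be a labelled covering. For $q\in Q$, transport the labels on $\dn q$ to a labelling $\ell_q$ of $\dn\varphi(q)$. The map $q\mapsto(\varphi(q),\ell_q)$ from $Q$ to $Q_0$ preserves labels and is an isomorphism on each $\dn q$. It thus gives compatible embeddings of the algebras $\B_q$ in the network on $Q_0$. The images of the events $\{x_q\in U^{\tau_q}_{I(q)}\}$ are among the events defining the positivity of $Q_0$. Now apply Lemma \ref{lem:removal}.
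\end{proof}

\begin{cl}\label{cl:empty}
The state with empty lists is free.
\end{cl}
\begin{proof}
For $I\ne[k]$ there is just one label, and its open set is $X$. The labels of type $[k]$ are the elements of $[K]$. The elements $c(w)$ with $|w|=k$ are maximal in $P$, and $Q_0$ is obtained from $P$ by replacing each of them with $K$ copies. The probability in question is therefore
\begin{equation}\label{eq:start}
\E\prod_{|w|=k}\ \prod_{l\in[K]}\Pr(x_w\in U_l\,|\,\C_w).
\end{equation}
Put $s_l=\E_\mu(1_{U_l}|\D_{k-1})$ and $S=\{x:s_l(x)>0\text{ for all }l\}$. By hypothesis $\mu(S)>0$. By Lemma \ref{lem:top},
$$\Pr(x_w\in U_l|\C_w)=\E(s_l(x_w)|\C_w),$$
and this is almost surely positive on $\{x_w\in S\}$. Hence \eqref{eq:start} is positive by \eqref{eq:pos}.
\end{proof}

\begin{cl}\label{cl:step}
Given a free state, $i\in[k]$ and a label $\tau$ of type $\{i\}$, let $E$ be the set of $b\in G$ such that $ba\in U^\tau_{\{i\}}$ and appending $b$ to the $i$-th list gives a free state. Then $m(E)>0$.
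\end{cl}
\begin{proof}
After $b$ is appended, the labels of type $I\ni i$ and their open sets are unchanged. For $I\not\ni i$, a new label of type $I$ is a pair $(\rho,\rho')$ of old labels of types $I$ and $I\cup\{i\}$. Its open set is
$$\{x\in U_I^{\rho}:bx\in U_{I\cup\{i\}}^{\rho'}\}.$$

Let $Q_0$ be the test covering for the new lengths, and $\Omega$ its probability space. Let $\rho_q$ be the label of a cell $q$ with $i\in I(q)$, and $(\rho_q,\rho'_q)$ the label of a cell $q$ with $i\notin I(q)$. Put
$$p(b)=\E\Big(\prod_q1_{U_{I(q)}^{\rho_q}}(x_q)\prod_{q:\,i\notin I(q)}1_{U_{I(q)\cup\{i\}}^{\rho'_q}}(bx_q)\Big).$$
By Claim \ref{cl:finite}, the new state is free whenever $p(b)>0$.

Let $\mathcal L$ consist of $\emptyset$ and the down-sets of $Q_0$ contained in $\dn q$ for some cell $q$ with $i\notin I(q)$. Then $Q^+=Q_0\sqcup\mathcal L$ is a covering, with $F\in\mathcal L$ sent to $(i,\varphi(F))$. By Lemma \ref{lem:power} and the uniqueness in the gluing principle, its network is realized on $\Omega^*$ by the algebras $\B_q$ and $\B_F^*$.

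The cells of $Q^+$ lying in $\mathcal L$ are of two kinds. One is $\emptyset$, of type $\{i\}$ and with point $a^*$. The others are the sets $\dn q$ for cells $q$ with $i\notin I(q)$; these have type $I(q)\cup\{i\}$ and point $x_q^*$. Give $q$, $\dn q$ and $\emptyset$ the old labels $\rho_q$, $\rho'_q$ and $\tau$, respectively. Since the old state is free, $Q^+$ is positive. By \eqref{eq:star} and \eqref{eq:open}, this implies
$$m_b\big(1_{U^\tau_{\{i\}}}(ba)\,p(b)\big)>0.$$
The function inside the mean is at most $1_E(b)$.
\end{proof}

Now fix $\sigma:\N^k\to[K]$. Start from the empty state and extend the $k$ lists cyclically. When extending the $i$-th list, apply Claim \ref{cl:step} to the label
$$\tau\big((r_j)_{j\ne i}\big)=\sigma(r_1,\dots,r_{i-1},n_i+1,r_{i+1},\dots,r_k).$$
Since $m(E)>0$, we can choose $b\in E$ different from all earlier elements and lying in the given set of mean one. Each requirement in \eqref{eq:univ} is met when the last of its summands is chosen. This proves Proposition \ref{prop:build}.\qed

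\section{Proof of Proposition \ref{prop:pos}}\label{sec:pos}

For $k=1$ there is nothing to prove. We treat the two remaining cases separately.

\subsection{Two summands}
Let $\Omega_0$ be the mean power of a point. Then $G$ acts unitarily on $H=L^2(\Omega_0)$ by the translations $R_b$, and the characters of $G$ are orthonormal in $H$. Put $\phi=1_S(a^*)\in H$.

The algebras $\B_{(1,\emptyset)}$ and $\B_{(2,\emptyset)}$ are independent copies of $\Omega_0$, and $x_{12}$, $x_{21}$ are independent over their join. Let $W(s,t)$ be the conditional probability of $\{x_{12}\in S\}$ over this join, where $s$ and $t$ correspond to the letters $1$ and $2$. By symmetry,
$$\Pr(x_{12}\in S,\ x_{21}\in S)=\iint W(s,t)W(t,s)\,ds\,dt=\operatorname{tr}(L^2),$$
where $L$ is the Hilbert--Schmidt operator on $H$ with kernel $W$.

By \eqref{eq:star}, $Lv$ is the element of $H$ given by the bounded function $b\mapsto\E(v\,R_b\phi)$. This is a matrix coefficient. By Wiener's lemma it lies in the closed span of the characters. For a character $\chi$ we have $L\chi=\E(\phi\chi)\overline\chi$, and so $L^2\chi=|\E(\phi\chi)|^2\chi$. Hence
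$$\operatorname{tr}(L^2)=\sum_\chi|\E(\phi\chi)|^2\ge\mu(S)^2>0.$$

\subsection{The ergodic case}
We construct a second coupling of the spaces $\Omega_w$, in which $x_w$ depends only on $I(w)$, and then apply the removal lemma.

\begin{lem}\label{lem:sym}
There is a network $(\A_J)$, indexed by the nonempty subsets of $[k]$, with the following properties. Here $\A_\emptyset$ is trivial and $y_\emptyset=a$. There are $\A_J$-measurable random points $y_J$ of law $\mu$ for $J\neq\emptyset$, and embeddings $\iota_{i,J}:\A_J^*\to\A_{J\cup\{i\}}$ for $i\notin J$, such that:
\begin{enumerate}
\item $\iota_{i,J}$ is the identity on $\A_J$, extends $\iota_{i,J'}$ for $J'\subset J$, and sends $y_J^*$ to $y_{J\cup\{i\}}$;
\item $\iota_{i,J}(\A_J^*)$ is independent of $\A_{<J\cup\{i\}}$ over $\iota_{i,J}(\mathcal H_J)$, where $\mathcal H_J=\A_J\vee\bigvee_{J'\subsetneq J}\A_{J'}^*$.
\end{enumerate}
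\end{lem}

\begin{proof}
We construct $\A_J$ by induction on $s=|J|$, and maintain two further properties.
\begin{enumerate}
\item[(3)] $(y_I)_{I\subset J}\in Q^J(X)$ almost surely.
\item[(4)] $\A_J$ carries commuting measure preserving $G$-actions $R^1,\dots,R^k$. For $l\notin J$ the action $R^l$ is trivial, and for $l\in J$ the map $R^l_g$ sends $y_J$ to $gy_J$. All inclusions and all $\iota_{i,J}$ are equivariant.
\end{enumerate}
In (4), $R^i$ acts on the domain $\A_J^*$ of $\iota_{i,J}$ by translating the index $b$, and the other actions act termwise.

Suppose that the construction is complete for all proper subsets of $J$. By gluing we obtain $\A_{<J}$, together with its actions. Fix $i\in J$ and put $J_0=J\setminus\{i\}$.

By Lemma \ref{lem:power}, the algebras $\A_{J'}$ and $\A_{J'}^*$, for $J'\subset J_0$, form a network in $\A_{J_0}^*$. Omit its largest element $\A_{J_0}^*$; the others generate $\mathcal H_{J_0}$. Their images $\A_{J'}$ and $\iota_{i,J'}(\A_{J'}^*)$ in $\A_{<J}$ also form a network, by (2) and the network property of $(\A_{J'})_{J'\subsetneq J}$. By uniqueness in the gluing principle, the given maps combine to an equivariant embedding $\mathcal H_{J_0}\to\A_{<J}$.

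Let $\mathcal E_i$ be the relatively independent product of $\A_{J_0}^*$ and $\A_{<J}$ over $\mathcal H_{J_0}$. It contains the random point $y^{(i)}=y_{J_0}^*$, of law $\mu$. For each $l\in J$, the map $R^l_g$ sends $y^{(i)}$ to $gy^{(i)}$.

\begin{cl}\label{cl:law}
The conditional law of $y^{(i)}$ over $\A_{<J}$ does not depend on $i\in J$.
\end{cl}
\begin{proof}
By (3), for each $b\in G$ the points $y_I$ and $by_I$, $I\subset J_0$, almost surely form an element of the closed set $Q^J(X)$. Hence so do the points $y_I$ and $y_I^*$. That is, $(y_I)_{I\subsetneq J}$ and $y^{(i)}$ form an element of $Q^J(X)$. The continuous equivariant map $\pi_{s-1}$ sends $Q^J(X)$ into $Q^J(Z_{s-1})$. By Theorem \ref{thm:HK}(2), $\pi_{s-1}(y^{(i)})=z$, where $z$ is a Borel function of $(y_I)_{I\subsetneq J}$ which does not depend on $i$.

Next, write $y=y^{(i)}$. Let $f\in L^\infty(\mu)$ be real. For $l\in J$, let $g_l$ be real and $R^l$-invariant, with $|g_l|\le1$. We show that
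\begin{equation}\label{eq:CS}
\Big|\E\Big(f(y)\prod_{l\in J}g_l\Big)\Big|\le\|f\|_{U^s}.
\end{equation}
We induct on the number of factors $g_l$. For one factor, this is the mean ergodic theorem. Otherwise fix $l_0\in J$ and project $f(y)\prod_{l\ne l_0}g_l$ on the $R^{l_0}$-invariant functions. By the Cauchy--Schwarz inequality and the mean ergodic theorem, the square of the left side of \eqref{eq:CS} is at most
$$m_b\,\E\Big((f\cdot f\circ b)(y)\prod_{l\ne l_0}g_l\cdot R^{l_0}_bg_l\Big)\le m_b\|f\cdot f\circ b\|_{U^{s-1}}\le\|f\|_{U^s}^2 .$$
The first inequality is the induction hypothesis, which applies because $g_l\cdot R^{l_0}_bg_l$ is still $R^l$-invariant. This proves \eqref{eq:CS}.

The algebra $\A_{<J}$ is generated by the algebras $\A_{J\setminus\{l\}}$, and $R^l$ is trivial on $\A_{J\setminus\{l\}}$. Apply \eqref{eq:CS} to $f-\E_\mu(f|\pi_{s-1})$ and use Theorem \ref{thm:HK}(1). We obtain
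$$\E(f(y^{(i)})|\A_{<J})=\E_\mu(f|\pi_{s-1})(z),$$
and the right side does not depend on $i$.
\end{proof}

By Claim \ref{cl:law}, the spaces $\mathcal E_i$, $i\in J$, have the common equivariant factor $\A_{<J}\vee\sigma(y^{(i)})$. Let $\A_J$ be their relatively independent product over this factor. Let $y_J$ be the common value of the $y^{(i)}$, and let $\iota_{i,J\setminus\{i\}}$ be the inclusion through $\mathcal E_i$. Properties (1), (2) and (4) hold by construction, and (3) was checked in the proof of the claim.
\end{proof}

Define embeddings $\theta_w:\Omega_w\to\A_{I(w)}$ by letting $\theta_\emptyset$ be trivial and
$$\theta_{iw}=\iota_{i,I(w)}\circ\theta_w^*.$$
By Lemma \ref{lem:sym}(1), $\theta_{iw}$ extends $\theta_w$ and $\theta_w(x_w)=y_{I(w)}$. For the same reason, the restriction of $\theta_{iw}$ to $\B_{(i,F)}=\B_F^*$ is determined by $i$ and by the restriction of $\theta_w$ to $\B_F$. By induction on $c$, the restriction of $\theta_w$ to $\B_c$ is therefore the same for all $w$ with $c\in P_w$.

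We thus have compatible embeddings of all the $\B_c$, $c\in P$, in $\A_{[k]}$. For every word $w$ of length $k$, they send $\{x_w\in S\}$ to the same event $\{y_{[k]}\in S\}$, which has measure $\mu(S)>0$. Lemma \ref{lem:removal} gives \eqref{eq:pos}. This completes the proof of Proposition \ref{prop:pos}, and hence of Theorem \ref{thm:A}.\qed

\section{Proof of Theorem \ref{thm:B} and the corollaries}\label{sec:B}

In the next two propositions, $a$ is generic for $\mu$ along $\F=(F_N)$, and $\mu$ is ergodic or $k\le2$. The sets $U_1,\dots,U_K$ are open, and $\Lambda=\lambda_{K,k-1}$. Together the propositions give Theorem \ref{thm:B}.

\subsection{Stability under deletion}

\begin{prop}\label{prop:stable}
If $\Lambda(\prod_lU_l)>0$, then there is $\epsilon>0$ such that $(N(a,U_l)\setminus D)_l$ is $k$-universal whenever $\overline d(D)<\epsilon$.
\end{prop}
\begin{proof}
Choose $\delta>0$ such that the set where $\E_\mu(1_{U_l}|\D_{k-1})>\delta$ for all $l$ has measure greater than $\delta$. Put $\epsilon=\delta^2$, and let $\overline d(D)<\epsilon$.

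Consider $X'=X\times\{0,1\}^G$, the point $a'=(a,1_D)$ and the clopen set $Y=\{(x,\xi):\xi(0)=1\}$. Along a subsequence of $\F$, the point $a'$ is generic for a measure $\mu'$ which projects to $\mu$ and satisfies $\mu'(Y)<\delta^2$. If $\mu$ is ergodic, replace $\mu'$ by an ergodic component with the same two properties. In either case $\supp\mu'\subset\overline{Ga'}$.

By Markov's inequality, $\E_{\mu'}(1_Y|\D'_{k-1})<\delta$ outside a set of measure less than $\delta$. Put $U'_l=(U_l\times\{0,1\}^G)\setminus Y$. By Lemma \ref{lem:ext}, the functions $\E_{\mu'}(1_{U'_l}|\D'_{k-1})$ are simultaneously positive on a set of positive measure. Theorem \ref{thm:A} applies to the open sets $U'_l$, and $N(a',U_l')=N(a,U_l)\setminus D$.
\end{proof}

\subsection{The converse}

\begin{prop}\label{prop:converse}
Suppose that $\prod_l\overline{U_l}$ does not meet $\supp\Lambda$. Then for every $\epsilon>0$ there is $D$ with $\overline d(D)\le\epsilon$ such that $(N(a,U_l)\setminus D)_l$ is not $k$-universal.
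\end{prop}
\begin{proof}
Let $\Phi_0$ be constant. For $j<k-1$, choose countably many Borel maps $f_{j,n}$ satisfying \eqref{eq:eigen} which generate $\D_{j+1}$ together with $\D_j$. Put $\Phi_{j+1}=(\Phi_j,(f_{j,n})_n)$. On an invariant Borel set $X_0$ of full measure we have
\begin{equation}\label{eq:exact}
f_{j,n}(gx)=M_{j,n,g}(\Phi_j(x))f_{j,n}(x)\quad\text{for all }g\in G,
\end{equation}
with unitary matrices $M_{j,n,g}(\cdot)$. In particular, the relation $\Phi_j(x)=\Phi_j(x')$ is $G$-invariant on $X_0$.

Write $\mu_t$ for the conditional measures over $\Phi_{k-1}$. For almost every $x$, the measure $\mu_t$ with $t=\Phi_{k-1}(x)$ satisfies $x\in\supp\mu_t$ and $(\supp\mu_t)^K\subset\supp\Lambda$. By Lusin's theorem, there is a compact set $L\subset X_0$ of such points on which $\Phi_{k-1}$ is continuous, with $\mu(L)>1-\epsilon$. Thus
\begin{equation}\label{eq:L}
y_1,\dots,y_K\in L,\ \ \Phi_{k-1}(y_1)=\cdots=\Phi_{k-1}(y_K)\ \Longrightarrow\ (y_l)_l\in\supp\Lambda .
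\end{equation}

The sets $D_n=\{g:\operatorname{dist}(ga,L)\ge1/n\}$ increase and satisfy $\overline d(D_n)<\epsilon$. Choose $N_1<N_2<\cdots$ with $|D_n\cap F_N|<\epsilon|F_N|$ for $N\ge N_n$, and put
$$D=\bigcup_n\Big(D_n\setminus\bigcup_{N<N_n}F_N\Big).$$
If $N_n\le N<N_{n+1}$, then $D\cap F_N\subset D_n$. Hence $\overline d(D)\le\epsilon$. Moreover, $\operatorname{dist}(ga,L)\to0$ as $g\to\infty$ outside $D$.

Suppose that $(N(a,U_l)\setminus D)_l$ is $k$-universal, and put $V_l=\overline{U_l}\cap L$. We prove the following statement for $j=0,\dots,k-1$, with $r=k-1-j$.

\smallskip
\noindent$(*_j)$ \emph{There are infinite sets $B_1,\dots,B_r\subset G$ and a value $t$ such that, for every $\sigma:B_1\times\cdots\times B_r\to[K]$, some $y\in X_0$ satisfies $\Phi_j(y)=t$ and $(b_1+\cdots+b_r)y\in V_{\sigma(b_1,\dots,b_r)}$ for all $(b_1,\dots,b_r)$.}
\smallskip

Call a colouring of a product of countably infinite sets \emph{rich} if every colouring of every finite subset of the product of all factors but the last occurs for infinitely many values of the last coordinate. Rich colourings exist, since there are only countably many requirements.

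To obtain $(*_0)$, realize a rich colouring of $\N^k$ by sequences as in \eqref{eq:univ}, and let $B_i=\{b_{i,n}:n\in\N\}$. Given $\sigma$, choose distinct elements $b\in B_k$ whose slices converge pointwise to $\sigma$. Let $y$ be a limit point of the corresponding points $ba$. The choice of $D$ gives $(b_1+\cdots+b_{k-1})y\in V_{\sigma(b_1,\dots,b_{k-1})}$ for all $b_i\in B_i$. Then $y\in X_0$, since $X_0$ is invariant.

Assume $(*_j)$ with $r\ge1$, and fix $s\in B_1+\cdots+B_{r-1}$, with $s=0$ if $r=1$. For $y$ as in $(*_j)$ and $b\in B_r$, the value $\Phi_j((s+b)y)$ depends only on $t$ and $b$, and lies in the compact set $\Phi_j(L)$. Shrink $B_r$ so that these values, and all the unitary matrices $M_{j,n,s+b}(t)$, converge as $b\to\infty$ in $B_r$. Now let $y$ realize a rich colouring of the smaller product. By \eqref{eq:exact}, $\Phi_{j+1}((s+b)y)$ converges to some $t'$ as $b\to\infty$ in $B_r$.

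Given a colouring $\sigma$ of $B_1\times\cdots\times B_{r-1}$, choose distinct $b\in B_r$ whose slices converge to $\sigma$. Let $y'$ be a limit point of the corresponding points $by$. As the $V_l$ are closed, $y'$ realizes $\sigma$ and lies in $X_0$. Continuity on $L$ gives $\Phi_{j+1}(sy')=t'$. By invariance, $\Phi_{j+1}(y')$ does not depend on $\sigma$. This proves $(*_{j+1})$.

Statement $(*_{k-1})$ provides points $y_l\in V_l$, $l\in[K]$, with a common value of $\Phi_{k-1}$. By \eqref{eq:L}, this contradicts the hypothesis.
\end{proof}

\subsection{Proofs of the corollaries}
Corollary \ref{cor:se} is the case $k=2$ of Theorem \ref{thm:B}.

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $U=\{\xi\in X_A:\xi(0)=1\}$, so that $N(1_A,U)=A$. The translates of $U$ generate the Borel $\sigma$-algebra, and $\D_{k-1}$ is invariant. So $\mu$ has height at most $k-1$ if and only if $U\in\D_{k-1}$. This holds if and only if $\lambda_{2,k-1}(U\times U^c)=0$. Part (1) now follows from Theorem \ref{thm:A}. Since $U$ is clopen, part (2) follows from Propositions \ref{prop:stable} and \ref{prop:converse}.
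\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
Extend $\lambda$ arbitrarily to a point $a\in\{-1,1\}^{\Z}$. Let $m$ be a limit point of the logarithmic averages over $[1,N]$. It is an invariant mean with $m(\N)=1$, and $a$ is $m$-generic for some invariant measure $\mu$. Tao \cite{Tao16} proved that
$$\sum_{n\le N}\frac{\lambda(n)\lambda(n+h)}n=o(\log N)\quad\text{for every }h\ge1.$$
Hence the function $\xi\mapsto\xi(0)$ has Lebesgue spectral measure, and so it is orthogonal to $L^2(\D_1)$. Each of the two clopen sets $\{\xi(0)=\pm1\}$ therefore has conditional probability $1/2$ over $\D_1$. Apply Propositions \ref{prop:build} and \ref{prop:pos} with $k=2$, taking the sequences in $\N$.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:power} and \ref{lem:removal}}

Both proofs use coordinates. Consider a network $(\B_c)_{c\in P}$ and countably many bounded functions, each measurable with respect to $\B_F$ for a specified down-set $F$. Choose countably generated algebras $\B'_c\subset\B_c$, increasing in $c$, such that each of these functions is measurable with respect to the corresponding $\B'_F$. By enlarging the algebras countably many times, we may assume that $\E(\phi|\B_{<c})$ is $\B'_{<c}$-measurable for every bounded $\B'_c$-measurable $\phi$. Then $(\B'_c)$ is a network.

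Let $\xi_c$ be a real random variable generating $\B'_c$, and write $\xi_F=(\xi_c)_{c\in F}$. By the usual randomization of Markov kernels, the joint law of the $\xi_c$ is realized by
\begin{equation}\label{eq:model}
\xi_c=\Gamma_c(\xi_{<c},u_c),
\end{equation}
where the $\Gamma_c$ are Borel maps and the $u_c$ are independent and uniform on $[0,1]$.

\begin{proof}[Proof of Lemma \ref{lem:power}]
Use a linear extension in which $P$ comes first. Fix $F\in\mathcal L$, and let $F_1,\dots,F_n$ be the earlier members of $\mathcal L$. None of them contains $F$. Put
$$\mathcal H=\B_F\vee\bigvee_j\B_{F\cap F_j}^*.$$
As $\mathcal L$ is closed under intersection, $\mathcal H$ is the join of the algebras strictly below $F$. Let $g$ be bounded and $\B_P$-measurable, and let $(\psi_{j,b})_b$ be bounded $\B_{F_j}$-measurable families. Put $\psi_b=g\prod_j\psi_{j,b}$. By \eqref{eq:cond}, it suffices to show that the family $(\E(\psi_b|\B_F))_b$ is $\mathcal H$-measurable. If $F=\emptyset$, then $n=0$ and this family is the constant $\E g$. So assume that $F\ne\emptyset$.

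Take coordinates \eqref{eq:model} for the functions $g$, $\psi_{j,b}$ and $\E(\psi_b|\B_F)$. The variable $\eta=(u_c)_{c\notin F}$ is independent of $\xi_F$. The function $g$ depends only on $(\xi_F,\eta)$, and $\psi_{j,b}$ depends only on $(\xi_{F\cap F_j},\eta)$. Moreover,
$$\E(\psi_b|\B_F)=\int\psi_b(\xi_F,\eta)\,d\eta.$$
By linearity and approximation in $L^2$, we may assume that $g=g'(\xi_F)g''(\eta)$ with $g'$ and $g''$ bounded.

Fix $N$. By a second moment estimate, for each $b$ there are points $\eta_{b,1},\dots,\eta_{b,N}$ such that $\frac1N\sum_t\psi_b(\xi_F,\eta_{b,t})$ is within $CN^{-1/2}$ of the integral in $L^2$. The constant $C$ does not depend on $b$. For each $t$,
$$\big(\psi_b(\xi_F,\eta_{b,t})\big)_b=g'(\xi_F)\cdot\big(g''(\eta_{b,t})\big)_b\cdot\prod_j\big(\psi_{j,b}(\xi_{F\cap F_j},\eta_{b,t})\big)_b .$$
Every factor is $\mathcal H$-measurable; for the middle one, note that $\emptyset$ is one of the $F_j$. Letting $N\to\infty$ completes the proof.
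\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:removal}]
Take coordinates \eqref{eq:model} for the indicators of the sets $A_c$. Then $A_c$ corresponds to $\{u_{\dn c}\in\tilde A_c\}$ for a Borel set $\tilde A_c\subset[0,1]^{\dn c}$. Given all the $\xi_c$, the variables $u_c$ are independent, and the conditional law $\kappa_c$ of $u_c$ depends only on $\xi_{\dn c}$.

On the second space put $\xi'_c=\theta_c(\xi_c)$. By compatibility, $\xi'_{\dn c}$ has the same law as $\xi_{\dn c}$ for each $c$. Adjoin variables $u'_c$ which are conditionally independent given all the $\xi'_c$, with conditional laws $\kappa_c(\xi'_{\dn c})$. Then $(\xi',u')_{\dn c}$ has the same law as $(\xi,u)_{\dn c}$. Hence $u'_{\dn c}$ is uniformly distributed, and $\theta_c(A_c)=\{u'_{\dn c}\in\tilde A_c\}$.

By the Lebesgue density theorem, $u'_{\dn c}$ is a density point of $\tilde A_c$ almost surely on $\theta_c(A_c)$. Since $\bigcap_c\theta_c(A_c)$ has positive measure, there is $t\in(0,1)^P$ such that $t_{\dn c}$ is a density point of $\tilde A_c$ for every $c$. In a sufficiently small cube centred at $t$, each condition $u_{\dn c}\in\tilde A_c$ fails on a proportion less than $1/|P|$. So all the conditions hold together on a set of positive Lebesgue measure.
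\end{proof}

\end{document}
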